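\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[a4paper,text={145mm,235mm},centering]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bG}{\mathbf G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
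\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}

\begin{document}

\title[McKay principle for algebraic groups]{McKay principle for dual complexes of quotients by algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerz and Saito compared the dual complex of a resolution of a finite quotient $X/G$ with the orbit space of the dual complex of an equivariant resolution on $X$. Assuming canonical resolution of singularities, they showed that the two have the same homology and fundamental group. We prove over any perfect field that the comparison map is a simple homotopy equivalence, and we extend this to groups of positive dimension. It holds for proper quotient maps by arbitrary algebraic groups and for good quotients by reductive groups. For good quotients it fails for every other affine group. We also show that reductive quotient singularities have contractible dual complexes in every characteristic.
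\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The dual complex $\Gamma(E)$ of a simple normal crossing divisor $E$ has one $a$-simplex for each connected component of an intersection of $a+1$ irreducible components of $E$. The McKay principle, as formulated by Reid \cite{Re}, predicts that invariants of a resolution of $X/G$ can be read off from the equivariant geometry of $X$. Kerz and Saito \cite{KS} confirmed this for the homology and the fundamental group of the dual complex, when $G$ is finite. In this paper we prove it for the simple homotopy type, and for groups of any dimension.

For a first example let $\Gm$ act on $\bA^4$ with weights $(1,1,-1,-1)$. The quotient is the cone over a smooth quadric surface. One blowup resolves it, and the dual complex is a point. The fibre of $\bA^4$ over the vertex consists of two planes meeting at the origin. Blowing up the origin and then the two planes turns it into a divisor whose dual complex is a chain of two edges. This chain collapses to a point.

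\medbreak
We now describe the general situation. Throughout, $k$ is a perfect field, and a variety is an integral separated $k$-scheme of finite type. An algebraic group $G$ is a smooth $k$-group of finite type. We call it reductive if it is affine and $G^0$ is reductive, so all finite groups are reductive. A $G$-variety is a nonempty reduced quasi-projective $G$-scheme which is not the union of two smaller $G$-stable closed subsets.

A $G$-stable simple normal crossing divisor $E$ on a smooth $G$-scheme is \emph{$G$-strict} if the distinct orbits $D_1,\dots,D_N$ of its irreducible components are smooth. The complex $\Gamma(E)/G$ then has one $a$-simplex for each minimal nonempty $G$-stable open and closed subset of an intersection $D_{i_0}\cap\dots\cap D_{i_a}$. It is the usual orbit space if $G$ is a finite constant group, and it is $\Gamma(E)$ if $G$ is connected.

The quotient map of a finite group is both proper and affine. In positive dimension one has to choose between these properties. Let $X$ be a $G$-variety and $\pi:X\to Y$ a surjective $G$-invariant morphism to a variety. We consider the following two conditions.
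\begin{itemize}
\item[$(P)$] $G$ is arbitrary, $\pi$ is proper, and the geometric generic fibre of $\pi$ contains a dense orbit.
\item[$(A)$] $G$ is reductive, $X$ is smooth, and $\pi$ is a good quotient, i.e.\ $\pi$ is affine and $\cO_Y=(\pi_*\cO_X)^G$.
\end{itemize}
By Rosenlicht's theorem the dense orbit in $(P)$ exists if $k(Y)=k(X)^G$.

Let $S\subsetneq Y$ be any closed subset and $T=\pi^{-1}(S)$. Suppose that we have a diagram
\[
\begin{CD}
E_T=f^{-1}(T)_\red @>>> \tX @>{f}>> X @<<< T\\
@. @. @VV{\pi}V @VVV\\
E_S=g^{-1}(S)_\red @>>> \tY @>{g}>> Y @<<< S
\end{CD}
\]
in which
\begin{itemize}
\item $\tX$ is a smooth $G$-variety, $f$ is equivariant, proper and birational, and $E_T$ is a $G$-strict simple normal crossing divisor;
\item $\tY$ is a smooth variety, $g$ is proper and birational, and $E_S$ is a simple normal crossing divisor.
\end{itemize}
A point of $\Gamma(E_T)$ defines a monomial valuation on $\tX$. Its restriction to $k(Y)$ has a centre on $E_S$ and takes values on the components of $E_S$, so it determines a point of $\Gamma(E_S)$.

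\begin{theo}[see Theorem \ref{thm.models}]\label{thm.main}
Assume $(P)$ or $(A)$. Then restriction of valuations induces a simple homotopy equivalence
\[
\phi:\Gamma(E_T)/G\longrightarrow\Gamma(E_S).
\]
\end{theo}

For finite $G$ the map $\phi$ is, up to homotopy, that of \cite[Theorem 0.1]{KS}. There it is shown to be an isomorphism on $H_*$ and $\pi_1$. It is assumed in addition that canonical resolution of singularities holds over $k$, that $X$ is smooth, that $S$ is projective and contains the singular locus of $Y$, and that $f$ and $g$ are isomorphisms away from $T$ and $S$. Case $(P)$ removes all these assumptions. Theorem \ref{thm.models} also allows Galois alterations in place of $f$ and $g$, and these always exist.

The class of groups in $(A)$ cannot be enlarged.

\begin{theo}[see \S\ref{sec.nonred}]\label{thm.converse}
Let $G$ be an affine algebraic group which is not reductive. There is a diagram as above, with $X$ smooth, $\pi$ affine and $\cO_Y=(\pi_*\cO_X)^G$, such that $\Gamma(E_S)$ is a point and $H_1(\Gamma(E_T)/G)\neq0$. One can take $Y=\bP^1\times\bP^1$, $S\cong\bP^1$, and $\pi$ flat with a single orbit in each geometric fibre.
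\end{theo}

In case $(A)$ the homotopy type can also be computed from $S$ alone. Let $S^\beth$ be the compact Berkovich space of $S$ over the trivially valued field $k$ (see \S\ref{sec.val}).

\begin{theo}[see \S\ref{sec.main}]\label{thm.contr}
Assume $(A)$, and let $g:\tY\to Y$ be as above. No $\tX$ is required.
\begin{itemize}
\item[(1)] If $S$ is smooth and connected, for instance a closed point, then $\Gamma(E_S)$ is contractible.
\item[(2)] If $S$ is quasi-projective, then $\Gamma(E_S)$ is homotopy equivalent to $S^\beth$.
\end{itemize}
\end{theo}

This applies in every characteristic to moduli spaces of semistable quiver representations and of semistable bundles on a curve.

\medbreak
The closest earlier results are the following.
\begin{itemize}
\item Independence of the homotopy type of the dual complex from the resolution is due to Stepanov \cite{St} in characteristic $0$ and to Thuillier \cite{Th} over perfect fields. For the simple homotopy type in characteristic $0$ see \cite{Pa}.
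\item Kerz and Saito report Thuillier's observation that their results follow from \cite{Th} without resolution of singularities. For finite $G$ this method makes $\phi$ a homotopy equivalence, and that statement should be credited to him. See also \cite[Corollary 3.24]{MV}.
\item Over $\mathbb C$, klt singularities have contractible dual complexes \cite{dFKX}. Burke \cite{Bu} proves more generally that $\pi^{-1}(S)$ and $S$ have homotopy equivalent generalized dual complexes whenever $\pi$ is a dominant projective morphism of varieties of klt type with rationally connected general fibre; see also \cite{BF}. Over $\mathbb C$ this gives a homotopy equivalence in the projective case of $(P)$ for connected affine $G$.
\item In characteristic $0$ reductive quotient singularities are of klt type \cite{BGLM}. Hence Theorem \ref{thm.contr} is essentially known over $\mathbb C$, by the previous item.
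\end{itemize}
The last two items rest on the minimal model program. They do not compare the two sides of a non-proper quotient map. In characteristic $p$ even finite quotient singularities need not be of klt type.

\medbreak
The proof begins with a criterion in terms of valuations. Following Berkovich \cite{Be2} and Thuillier, we retract spaces of valuations onto the cone complexes of Galois alterations. This produces a third complex mapping to both $\Gamma(E_T)/G$ and $\Gamma(E_S)$. If the fibres of the two maps are contractible, then $\phi$ is simple by a theorem of Chapman.

In case $(P)$ the criterion depends only on function fields. We verify it by a d\'evissage of the generic orbit, using the fact that a finite quotient of a contractible finite complex is contractible. In case $(A)$ only the valuations with a centre on $X$ count, and these form a convex subset of each orbit. We reduce to $G=\GL_n$ and show that the fibres of $X^\beth\to Y^\beth$ are acyclic, by minimizing convex functions on the Bruhat--Tits building. This is modelled on Neeman's retraction onto the Kempf--Ness set \cite{Ne}. It uses the non-archimedean Kempf--Ness theory of Burnol \cite{Bur} and Maculan \cite{Ma}, and the proximal map of convex analysis \cite{Ba}.

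\medbreak
Topological facts are collected in \S\ref{sec.top}, and Thuillier's retraction is recalled in \S\ref{sec.val}. The criterion is proved in \S\ref{sec.crit}. The main ingredients for $(P)$ and $(A)$ occupy \S\ref{sec.fields} and \S\ref{sec.convex}. Theorem \ref{thm.converse} is proved in \S\ref{sec.nonred}, and Theorems \ref{thm.main} and \ref{thm.contr} in \S\ref{sec.main}.

\section{Acyclic spaces}\label{sec.top}

Compact spaces are Hausdorff.

\begin{defn}
A \emph{class} on a nonempty compact space $Z$ is an element either of a reduced \v Cech cohomology group $\widetilde H^i(Z,\Lambda)$, with $\Lambda$ an abelian group, or of the pointed set $H^1(Z,\Pi)$, with $\Pi$ a discrete group. We call $Z$ \emph{acyclic} if it is nonempty and all its classes are trivial.
\end{defn}

Note that this notion includes the absence of nontrivial coverings.

\begin{lem}\label{lem.top}\mbox{}
\begin{itemize}
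\item[(1)] Homotopic maps induce the same pullback on classes.
\item[(2)] Let $Z$ be the intersection of a filtered decreasing family of nonempty compact spaces $Z_\lambda$. Every class on $Z$ extends to some $Z_\lambda$. A class on $Z_\lambda$ which is trivial on $Z$ is trivial on some $Z_\mu$.
\item[(3)] A continuous map $q:W\to Z$ of compact spaces with acyclic fibres induces a bijection on classes. If $W$ and $Z$ have the homotopy type of finite complexes, it is a homotopy equivalence. In particular an acyclic compact polyhedron is contractible.
\end{itemize}
\end{lem}
\begin{proof}
(1) and (2) are the homotopy invariance and continuity of \v Cech cohomology. (3) is the Vietoris--Begle theorem. Indeed, by proper base change $q$ is an isomorphism on cohomology with locally constant coefficients on $Z$. By (2) a $\Pi$-torsor on $W$ is trivial locally on $Z$. As the fibres are connected, $q^*$ and $q_*$ are inverse equivalences on torsors. The last assertions follow from Whitehead's theorem.
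\end{proof}

\begin{theo}\label{thm.top}\mbox{}
\begin{itemize}
\item[(1)] {\rm(Chapman \cite{Ch})} A continuous surjection of finite $CW$-complexes with contractible fibres is a simple homotopy equivalence.
\item[(2)] {\rm(Floyd; see \cite{Ol})} The orbit space of a simplicial action of a finite group on a contractible finite simplicial complex is contractible.
\end{itemize}
\end{theo}

\section{Dual complexes and valuations}\label{sec.val}

Give $k$ the trivial absolute value. For a separated $k$-scheme $X$ of finite type, a point of the Berkovich space $X^\an$ consists of a point of $X$, its support, and an absolute value on the residue field which is trivial on $k$. The points having a centre on $X$ form a compact subset $X^\beth$. If $X=\Spec B$, these are the multiplicative seminorms on $B$ bounded by $1$. A finite open cover of $X$ gives a closed cover of $X^\beth$. For a variety $X$ let $X^\bir\subset X^\beth$ be the set of points supported at the generic point.

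Let $X$ be a smooth variety and $E=\sum E_i$ a simple normal crossing divisor, possibly empty. Its strata are the connected components of the intersections $E_I=\bigcap_{i\in I}E_i$, including $E_\varnothing=X$. Gluing one copy of $[0,\infty]^I$ for each component of $E_I$ gives a compact space $\overline C(E)$. The points with finite coordinates form the cone complex $C(E)$. Both the space of rays of $C(E)$ and the boundary $\overline C(E)-C(E)$ are homeomorphic to $\Gamma(E)$, compatibly with automorphisms.

There are continuous maps \cite[\S3]{Th}
\[
\rho:X^\beth\to\overline C(E),\qquad \sigma:\overline C(E)\to X^\beth,\qquad \rho\sigma=\id .
\]
The point $\rho(x)$ lies in the cone of the smallest stratum containing the centre of $x$. Its coordinates are the weights $-\log|z_i(x)|$, where $z_i$ is a local equation of $E_i$. The point $\sigma(w)$ is the monomial semivaluation with weights $w$ at the generic point of the stratum.

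The next result is \cite[Th\'eor\`eme 3.26]{Th}. We recall the construction because we need the supplements (2) and (3).

\begin{prop}\label{prop.flow}
There is a homotopy $h_t:X^\beth\to X^\beth$ $(0\le t\le1)$, commuting with the automorphisms of $(X,E)$, such that:
\begin{itemize}
\item[(1)] $h_0=\id$, $h_1=\sigma\rho$ and $\rho h_t=\rho$.
\item[(2)] If $t>0$ and $x\notin E^\beth$, then $h_t(x)\in X^\bir$.
\item[(3)] Let $Z\subset X^\beth$ be compact, and let $\varphi\in k(X)$ be a unit at the support of each point of $Z$. There is $t_0>0$ with $|\varphi(h_tx)|=|\varphi(x)|$ for all $x\in Z$ and $t\le t_0$.
\end{itemize}
\end{prop}
\begin{proof}
As $k$ is perfect, $X$ is covered by open sets $U=\Spec B$ with \'etale coordinates $z_1,\dots,z_d$ such that $E\cap U=\{z_1\cdots z_d=0\}$. Some $z_i$ may be units. There is a unique $k$-algebra homomorphism
\[
D:B\to B[[u_1,\dots,u_d]],\qquad Db=\sum_\nu D_\nu(b)u^\nu,
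\]
with $D_0=\id$ and $Dz_i=z_i(1+u_i)$. For $x\in U^\beth$ define a multiplicative seminorm by
\begin{equation}\label{eq.flow}
|b(h_tx)|=\sup_\nu|D_\nu(b)(x)|\,t^{|\nu|}.
\end{equation}
If $z'$ is another such system of coordinates, each $z_i'$ is locally a unit times a monomial in $z$. So $Dz_i'=z_i'(1+u_i')$ with $u_i'\in(u)B[[u]]$, and $D$ is obtained from $D'$ by substituting $u'$ for $u$. This gives one inequality between the two seminorms, and symmetry gives equality. Hence the maps $h_t$ glue and are equivariant. They preserve the $|z_i|$ and replace the centre by a generization, so $\rho h_t=\rho$.

We compute $h_1x$. Suppose that $w_i=-\log|z_i(x)|$ is positive exactly for $i\le r$. Shrink $U$ around the centre so that $V=\{z_1=\dots=z_r=0\}$ is connected. Let $\mathfrak a_s\subset B$ be generated by the monomials in $z_1,\dots,z_r$ of weight $\ge s$. On $\mathfrak a_s$ the seminorm $h_1x$ is at most $e^{-s}$. Thus it vanishes on $\bigcap_s\mathfrak a_s$, as does $\sigma\rho x$. Any other $b$ satisfies
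\[
b\equiv\sum_{\langle w,m\rangle=s}b_mz^m \pmod{\mathfrak a_{s'}}
\]
for some $s<s'$, with some $b_m|_V\neq0$, and then $|b(\sigma\rho x)|=e^{-s}$. Divide $(Db)(x)$ by a scalar of absolute value $e^{-s}$ and reduce modulo the maximal ideal. We get $\sum c_m(1+u)^m\beta_m$, where $c_m\ne0$ and $\beta_m$ is the Taylor series of $b_m|_V$ at the centre. The $\beta_m$ involve only $u_{r+1},\dots,u_d$ and are not all zero. So the sum is nonzero and $|b(h_1x)|=e^{-s}$.

The function \eqref{eq.flow} is continuous in $(t,x)$ for $t<1$. As $t\to1$ it increases to the continuous function $|b(\sigma\rho x)|$, so Dini's theorem gives continuity at $t=1$. This proves (1).

If all $z_i(x)\ne0$, then $(Db)(x)$ is the Taylor series of $b$ at $x$, which vanishes only for $b=0$. This proves (2). Finally $|b(h_tx)|=|b(x)|$ for $t\le|b(x)|$. Near a point of $Z\cap U^\beth$ write $\varphi=b/b'$ with $b,b'$ nonzero at that point. Then (3) follows by compactness.
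\end{proof}

For $E=\varnothing$ the proposition shows that $X^\beth$ is contractible.

\section{A criterion for simple homotopy equivalence}\label{sec.crit}

Let $X$ be a variety and $F$ a finitely generated extension of $k(X)$. Let $\Val(F/X)$ be the space of absolute values on $F$ which are trivial on $k$ and have a centre on $X$, with the topology of pointwise convergence. It equals $X_0^\bir$ for any variety $X_0$ proper over $X$ with function field $F$.

\begin{defn}
A \emph{model} $\cM=(X',E,H)$ of $F/X$ consists of a smooth variety $X'$, proper and dominant over $X$, a finite group $H$ acting on $X'$ over $X$, an $H$-strict simple normal crossing divisor $E$, and a purely inseparable embedding $F\subset k(X')^H$ over $k(X)$. We put
\[
C(\cM)=C(E)/H,\qquad\Gamma(\cM)=\Gamma(E)/H.
\]
If $F=k(X)$, we speak of a model of $X$. If moreover $E$ is the reduced preimage of a closed subset $T$, we speak of a model of $(X,T)$.
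\end{defn}

The extension $k(X')/F$ is finite and normal, and $H$ surjects onto its automorphism group. Therefore $(X')^\bir/H\to\Val(F/X)$ is a continuous bijection. It is also closed. Indeed, if $X_1$ is the normalization of $X_0$ in $k(X')$, then $X_1^\beth\to X_0^\beth$ is closed and the preimage of $X_0^\bir$ is $X_1^\bir$. So Proposition \ref{prop.flow} descends to give maps
\[
\rho_\cM:\Val(F/X)\to C(\cM),\qquad\sigma_\cM:C(\cM)\to\Val(F/X),\qquad\rho_\cM\sigma_\cM=\id,
\]
and a homotopy $h^\cM_t$ over $C(\cM)$ from the identity to $\sigma_\cM\rho_\cM$. In particular the fibres of $\rho_\cM$ are contractible.

\begin{theo}[{de Jong \cite[Theorem 5.13]{dJ}}]\label{thm.dJ}
Let a finite group $H_0$ act on a variety $X_0$, and let $Z\subsetneq X_0$ be closed. There exist a smooth variety $X'$ with an action of a finite group $H$, a surjection $H\to H_0$, and an equivariant alteration $X'\to X_0$, such that $k(X')^H$ is purely inseparable over $k(X_0)^{H_0}$ and the preimage of $Z$ lies in an $H$-strict simple normal crossing divisor.
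\end{theo}

Applied to the blowup of $T$, this shows that every pair $(X,T)$ with $T\ne X$ has a model.

Now let $\pi:X\to Y$ be a dominant morphism of varieties. Let $F\subset F'$ be compatible finitely generated extensions of $k(Y)\subset k(X)$. We also write $\pi$ for the restriction map $\Val(F'/X)\to\Val(F/Y)$. A model $\cM=(X',E',H')$ of $F'/X$ \emph{lies over} a model $\cN=(Y',E,H)$ of $F/Y$ if there is a dominant $Y$-morphism $b:X'\to Y'$, compatible with $F\subset F'$, such that $E'=b^{-1}(E)_\red$.

\begin{lem}\label{lem.over}
Let $\cN$ be a model of $F/Y$.
\begin{itemize}
\item[(1)] There is a model $\cM$ of $F'/X$ over $\cN$. One can require $k(X')$ to contain a given finite extension $L$ of $F'$, and $X'$ to dominate the variety $X''$ of a given model of $F'/X$.
\item[(2)] If $\cM$ lies over $\cN$, there is a map $b_*:C(\cM)\to C(\cN)$, linear on each cone, with $b_*\rho_\cM=\rho_\cN\pi$ and $b_*^{-1}(0)=0$. Each fibre $b_*^{-1}(w)$ is a compact polyhedron homotopy equivalent to $(\rho_\cN\pi)^{-1}(w)$.
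\end{itemize}
\end{lem}
\begin{proof}
(1) Enlarge $L$ so that it is normal over $F'$ and contains $k(Y')$ and $k(X'')$. Choose a variety $X_1$ proper over $X$ with function field $L$. Form the fibre product over $X$ of copies of $X_1\times_XX''\times_YY'$ indexed by $H_0=\Aut(L/F')$. Map $\Spec L$ to it by all conjugates of the obvious map, and let $X_0$ be the closure of the image. Then $X_0$ is proper over $X$, has function field $L$, and carries an action of $H_0$.

Apply Theorem \ref{thm.dJ} to $X_0$ and the preimage of $E$. We obtain $X'$, a group $H'$ and a morphism $b:X'\to Y'$. Since $k(Y')/F$ is normal, for each $\eta'\in H'$ there is $\eta\in H$ with $b\eta'=\eta b$. Thus $b^{-1}(E)_\red$ is an $H'$-stable union of components of an $H'$-strict simple normal crossing divisor, as required.

(2) A local equation of a component of $E$ pulls back to a unit times a monomial in local equations of the components of $E'$. This defines $b_*$. Every component of $E'$ occurs, so $b_*^{-1}(0)=0$. By strictness the cones of $C(E')$ and $C(E)$ embed in the quotients, and hence $b_*^{-1}(w)$ meets each cone in a compact convex polytope. The homotopy $h^\cM$ retracts $(\rho_\cN\pi)^{-1}(w)=\rho_\cM^{-1}(b_*^{-1}(w))$ onto $\sigma_\cM(b_*^{-1}(w))$.
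\end{proof}

\begin{prop}\label{prop.crit}
Let $\pi:X\to Y$ be a dominant morphism of varieties, $S\subsetneq Y$ closed and $T=\pi^{-1}(S)$. Let $\cM_0$ and $\cN$ be models of $(X,T)$ and $(Y,S)$. Assume that all fibres of $\rho_\cN\pi:X^\bir\to C(\cN)$ are contractible. Then $\rho_\cN\pi\sigma_{\cM_0}$ induces a simple homotopy equivalence $\phi:\Gamma(\cM_0)\to\Gamma(\cN)$.
\end{prop}
\begin{proof}
For $x\in X^\bir$, each of the conditions $\rho_{\cM_0}(x)\ne0$ and $\rho_\cN\pi(x)\ne0$ says that the centre of $x$ lies in $T$. So $\phi$ is defined.

The divisors of $\cM_0$ and $\cN$ are both preimages of $S$. Lemma \ref{lem.over}(1) therefore gives a model $\cM$ of $X$ lying over both. By Lemma \ref{lem.over}(2) the maps
\[
C(\cM_0)\xleftarrow{\ a_*\ }C(\cM)\xrightarrow{\ b_*\ }C(\cN)
\]
have contractible fibres. The induced maps on spaces of rays have the same fibres, so they are simple homotopy equivalences by Theorem \ref{thm.top}(1). The homotopy $\rho_\cN\pi h_t^{\cM_0}\sigma_\cM$ joins $b_*$ to $\rho_\cN\pi\sigma_{\cM_0}a_*$ and sends nonzero points to nonzero points. Hence $\phi a_*\simeq b_*$ on $\Gamma(\cM)$, and $\phi$ is a simple homotopy equivalence.
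\end{proof}

For smooth $X$ the hypothesis can be checked on compact fibres.

\begin{prop}\label{prop.fibres}
Let $\pi:X\to Y$ be a dominant morphism of varieties with $X$ smooth. Assume that $X^\beth\to Y^\beth$ has acyclic fibres over $Y^\bir$. Then for every model $\cN=(Y',E,H)$ of $Y$, all fibres of $\rho_\cN\pi:X^\bir\to C(\cN)$ are contractible.
\end{prop}
\begin{proof}
We first find a finite set $\Sigma\subset k(Y)^\times$ such that $\rho_\cN$ is constant along any path in $Y^\bir$ on which all $|\varphi|$, $\varphi\in\Sigma$, are constant. Choose local equations for the components of $E$ on a finite open cover of $Y'$. Let $\Sigma$ consist of the nonzero coefficients of their minimal polynomials over $k(Y)$. By the theory of Newton polygons, the numbers $|\varphi(y)|$ leave finitely many possibilities for the weights of an extension of $y$ to $k(Y')$. So they leave finitely many possibilities for $\rho_\cN(y)$, which proves the claim.

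Fix $w\in C(\cN)$ and a model $\cM$ of $X$ over $\cN$. We must show that the polyhedron $P=b_*^{-1}(w)$ is contractible. As $\rho_\cN^{-1}(w)$ is contractible, the map $\pi\sigma_\cM:P\to\rho_\cN^{-1}(w)$ extends to the cone $B$ over $P$ (a point if $P=\varnothing$). The topological fibre product
\[
W=B\times_{Y^\beth}X^\beth
\]
is compact and has acyclic fibres over $B$. So it is acyclic by Lemma \ref{lem.top}(3). Let $e:W\to X^\beth$ be the projection and $j:P\to W$ the natural map, so that $ej=\sigma_\cM$.

Let $h$ be the homotopy of $(X,\varnothing)$. The points of $e(W)$ are supported over the generic point of $Y$. By Proposition \ref{prop.flow}(2),(3) and the choice of $\Sigma$, there is $t_0>0$ such that
\[
h_te(W)\subset X^\bir\cap\pi^{-1}(\rho_\cN^{-1}(w))=\rho_\cM^{-1}(P)\qquad(0<t\le t_0).
\]
Thus $r=\rho_\cM h_{t_0}e$ maps $W$ to $P$, and $\rho_\cM h_t\sigma_\cM$ is a homotopy from $\id_P$ to $rj$. Hence $P$ is acyclic, and so contractible.
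\end{proof}

\section{Acyclic field extensions}\label{sec.fields}

Fix a variety $Y$. In this section $F,F',F_1,\dots$ denote finitely generated extensions of $k(Y)$. All embeddings are over $k(Y)$, and a model of $F$ means a model of $F/Y$.

\begin{defn}
An extension $F\subset F'$ is \emph{acyclic} if, for every model $\cN$ of $F$, all fibres of $\Val(F'/Y)\to C(\cN)$ are contractible.
\end{defn}

For a given $\cN$ this means that $C(\cM)\to C(\cN)$ has contractible fibres for one, or every, model $\cM$ of $F'$ over $\cN$.

\begin{lem}\label{lem.ext}\mbox{}
\begin{itemize}
\item[(1)] Purely inseparable extensions are acyclic. So is $F\subset F(V)$, where $V$ is a smooth proper geometrically connected scheme over a finite extension $k'\subset F$ of $k$.
\item[(2)] Let $F\subset F'\subset F''$ with $F'\subset F''$ acyclic. Then $F\subset F'$ is acyclic if and only if $F\subset F''$ is.
\item[(3)] Let $F_1\subset F_1'$ be acyclic, and let a finite group $\Delta$ act on $F_1'$ over $k(Y)$ preserving $F_1$. Then $F_1^\Delta\subset(F_1')^\Delta$ is acyclic.
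\end{itemize}
\end{lem}
\begin{proof}
(1) A purely inseparable extension does not change $\Val$. If $(Y',E,H)$ is a model of $F$, then $(Y'\times_{k'}V,E\times_{k'}V,H)$ is a model of $F(V)$ over it with the same cone complex.

(2) Given a model $\cN$ of $F$, choose a model $\cM'$ of $F'$ over $\cN$ and a model $\cM''$ of $F''$ over $\cM'$. The first of the maps $C(\cM'')\to C(\cM')\to C(\cN)$ has contractible fibres. By Lemma \ref{lem.top}(3) it induces homotopy equivalences between the fibres over points of $C(\cN)$.

(3) Put $F=F_1^\Delta$ and $F'=(F_1')^\Delta$, and let $\cN_0$ be a model of $F$. Choose a model $\cN=(Y',E,H)$ of $F$ over $\cN_0$ with $F_1\subset k(Y')$. Then choose a model $\cM=(X',E',H')$ of $F'$ over $\cN$ with $F_1'\subset k(X')$.

Replacing $H$ and $H'$ by the subgroups acting trivially on $F_1$ and $F_1'$ gives models $\cN_1$ of $F_1$ and $\cM_1$ of $F_1'$. After composing $X'\to Y'$ with an element of $H$, the two embeddings of $F_1$ in $k(X')$ agree, and $\cM_1$ lies over $\cN_1$. The group $\Delta$ acts on $C(\cN_1)$ through $\Gal(F_1/F)$, with quotient $C(\cN)$. Likewise it acts on $C(\cM_1)$ with quotient $C(\cM)$.

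The map $C(\cM_1)\to C(\cN_1)$ has contractible fibres by hypothesis. It is $\Delta$-equivariant, being induced by restriction of valuations. Thus each fibre of $C(\cM)\to C(\cN)$ is the quotient of a contractible finite polytopal complex by a subgroup of $\Delta$, which acts simplicially after subdivision. It is contractible by Theorem \ref{thm.top}(2). The map $C(\cN)\to C(\cN_0)$ also has contractible fibres, and by Lemma \ref{lem.top}(3) so has the composite.
\end{proof}

\begin{defn}
Let $\Omega$ be an algebraic closure of some $F$, and $Z$ an irreducible $\Omega$-scheme of finite type. Choose a descent $Z_0$ of $Z_\red$ to a finite extension $F_0$ of $F$. We call $Z$ \emph{negligible} if $F_1\subset F_1(Z_0)$ is acyclic for all sufficiently large finite extensions $F_1\subset\Omega$ of $F_0$.
\end{defn}

This depends only on $\Omega$ and the function field of $Z_\red$. By Lemma \ref{lem.ext}(1), rational varieties are negligible, and so are base changes of smooth proper varieties over $\bar k$.

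\begin{lem}\label{lem.negl}\mbox{}
\begin{itemize}
\item[(1)] Let $Z$ be an integral $F$-scheme of finite type. If $Z_{\bar F}$ is irreducible and negligible, then $F\subset F(Z)$ is acyclic.
\item[(2)] Let $Z\to Z'$ be a dominant morphism of $\Omega$-varieties whose geometric generic fibre is irreducible and negligible. Then $Z$ is negligible if and only if $Z'$ is. This applies to purely inseparable morphisms.
\item[(3)] A quotient of a negligible $\Omega$-variety by a finite group is negligible.
\end{itemize}
\end{lem}
\begin{proof}
(1) Take a large finite normal extension $F_1/F$. The group $\Delta=\Aut(F_1/F)$ acts on the field $F_1'=(F_1\otimes_FF(Z))_\red$. By Lemma \ref{lem.ext}(3) the extension $F_1^\Delta\subset(F_1')^\Delta$ is acyclic. These two fields are purely inseparable over $F$ and $F(Z)$ respectively. By Lemma \ref{lem.ext}(1),(2), first $F\subset(F_1')^\Delta$ and then $F\subset F(Z)$ are acyclic.

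For (2) and (3), descend the data to a large $F_1$. Then (2) follows from (1) and Lemma \ref{lem.ext}(2). Assertion (3) follows from Lemma \ref{lem.ext}(3), with the trivial action on $F_1$.
\end{proof}

\begin{prop}\label{prop.coset}
Let $G$ be an algebraic group over $k$ and $\Phi\subset G$ a finite \'etale subgroup with $G=\Phi G^0$. For every smooth closed subgroup $Q\subset G_\Omega$, the variety $\Phi\backslash G_\Omega/Q$ is negligible.
\end{prop}
\begin{proof}
We first show that every smooth connected subgroup $P\subset G_\Omega$ is negligible. By Chevalley's theorem, $P$ and $G^0$ are extensions of abelian varieties $A$ and $A_G$ by smooth connected affine groups. The kernel of $A\to(A_G)_\Omega$ is affine, hence finite. The image is the closure of its torsion points, so it is defined over $\bar k$. Hence there is an isogeny $(A_0)_\Omega\to A$ with $A_0$ an abelian variety over $\bar k$. An isogeny is a quotient by a finite group followed by a purely inseparable morphism. So $A$ is negligible. The geometric generic fibre of $P\to A$ is a smooth connected affine group over an algebraically closed field, and therefore rational. By Lemma \ref{lem.negl}(2), $P$ is negligible.

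This holds for every $\Omega$. So it applies both to $G^0_\Omega$ and to the geometric generic fibre of $G^0_\Omega\to G^0_\Omega/Q^0$, which is a base change of $Q^0$. By Lemma \ref{lem.negl}(2), $G^0_\Omega/Q^0$ is negligible. The finite group $\Phi(\Omega)\times Q/Q^0$ acts on $G_\Omega/Q^0$ and permutes its components transitively. Thus $\Phi\backslash G_\Omega/Q$ is the quotient of the component $G_\Omega^0/Q^0$ by its stabilizer, and Lemma \ref{lem.negl}(3) applies.
\end{proof}

\section{Convex functions and fibres of good quotients}\label{sec.convex}

Put $\bG=\GL_n$. This section proves the following result, in which $X$ may be singular.

\begin{prop}\label{prop.GL}
Let $\pi:X\to Y$ be a good quotient of a variety by $\bG$. Then all fibres of $X^\beth\to Y^\beth$ are acyclic.
\end{prop}

The assertion is local on $Y$, so we assume $X=\Spec A$ and $Y=\Spec A^\bG$. The letter $K$ denotes a complete algebraically closed valued extension of $k$ with $|K^\times|=\bR_{>0}$, and $K^\circ$ its valuation ring. Every point of a Berkovich space over $k$ is represented by a $K$-point for some $K$. Two points with the same image under a morphism are represented by $K$-points with the same image. For $a\in\bR^n$ let $e^a$ denote any diagonal matrix in $\bG(K)$ whose entries have absolute values $e^{a_1},\dots,e^{a_n}$.

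\begin{defn}
A continuous function $\psi:X^\an\to\bR$ is \emph{convex} if, for all $K$ and $x\in X(K)$, we have $\psi(\kappa x)=\psi(x)$ for $\kappa\in\bG(K^\circ)$, and $a\mapsto\psi(e^ax)$ is convex on $\bR^n$.
\end{defn}

Convex functions are stable under finite maxima, positive multiples and addition of constants. For a finite-dimensional $\bG$-submodule $V\subset A$ put
\[
|V|(x)=\max_{f\in V}|f(x)|.
\]
The maximum can be taken over any basis, and a basis of weight vectors shows that $|V|$ is convex. Fix such a submodule $V_0$ generating $A$. The sublevel sets of $|V_0|$ are compact, and $X^\beth=\{|V_0|\le1\}$.

Let $u$ be an $n\times n$ matrix of indeterminates. For $f\in A$ there is a finite expansion $f((1+u)x)=\det(1+u)^{-m}\sum_\nu f_\nu(x)u^\nu$, and the $f_\nu$ span the submodule $V_f$ generated by $f$. Specializing $u$ to the Gauss point of radius $t\in[0,1]$ defines a homotopy $\gamma_t:X^\an\to X^\an$ with
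\begin{equation}\label{eq.gamma}
|f(\gamma_tx)|=\max_\nu|f_\nu(x)|\,t^{|\nu|},\qquad\gamma_0=\id,\qquad|f(\gamma_1x)|=|V_f|(x).
\end{equation}
The point $\gamma_tx$ is represented by $\kappa x$ with $\kappa\in\bG(K^\circ)$, for a suitable $K$. So $\gamma_t$ preserves $\pi$ and all convex functions. Moreover $\gamma_1$ is constant on $\bG(K^\circ)$-orbits.

The next lemma is a form of the non-archimedean Kempf--Ness theorem of \cite{Bur} and \cite{Ma}.

\begin{lem}\label{lem.KN}\mbox{}
\begin{itemize}
\item[(1)] The map $X^\beth\to Y^\beth$ is surjective.
\item[(2)] If $\psi$ is convex and $x,x'\in X(K)$ satisfy $\pi(x)=\pi(x')$, then $\inf_{g\in\bG(K)}\psi(gx)\le\psi(x')$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Embed $X$ in $V_0^*$. For $y\in Y^\beth$, the function $|V_0|$ attains its minimum $r$ on the nonempty fibre of $X^\an\to Y^\an$ over $y$, say at $x\in X(K)$. Suppose $r>1$, and choose $c\in K$ with $|c|=r$. A homogeneous invariant polynomial of positive degree on $V_0^*$ has absolute value $\le1$ at $x$, hence $<1$ at $x/c$. So the reduction $\bar x$ of $x/c$ lies in the null cone. By the Hilbert--Mumford criterion, after translating $x$ by $\bG(K^\circ)$, there is $a\in\bR^n$ which is negative on all weights occurring in $\bar x$. Then $|V_0|(e^{sa}x)<r$ for small $s>0$, a contradiction.

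(2) The fibre of $X_K\to Y_K$ through $x$ contains a unique closed orbit. By \cite[Theorem 1.4]{Ke} there are cocharacters $\lambda,\lambda'$ of $\bG_K$ such that
\[
x_0=\lim_{t\to0}\lambda(t)x\quad\text{and}\quad x_0'=\lim_{t\to0}\lambda'(t)x'
\]
exist and lie in this orbit. This remains true when $\lambda'$ is conjugated by an element of its own parabolic subgroup. By the Iwasawa decomposition we can so make $\lambda'$ conjugate under $\bG(K^\circ)$ to a diagonal cocharacter. Translating $x'$ by $\bG(K^\circ)$, we assume that it is diagonal. Then $\psi(\lambda'(t)x')$ is a convex function of $-\log|t|$ with finite limit $\psi(x_0')$ at $+\infty$. Hence $\psi(x_0')\le\psi(x')$. Writing $x_0'=gx_0$, we have $\psi(g\lambda(t)x)\to\psi(x_0')$, which proves (2).
\end{proof}

For $g\in\bG(K)$ write $g=\kappa_1e^a\kappa_2$ with $\kappa_i\in\bG(K^\circ)$ and $a_1\ge\dots\ge a_n$. We call $a$ the Cartan vector of $g$ and put $\ell(g)=\|a\|^2=\sum a_i^2$. The sum $a_1+\dots+a_j$ is the logarithm of the largest absolute value of a $j\times j$ minor of $g$. So $\ell$ is a continuous function on $\bG^\an$ with compact sublevel sets. Its zeros in $\bG(K)$ are the points of $\bG(K^\circ)$. We need the curvature inequality of Bruhat and Tits \cite{BT}.

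\begin{lem}\label{lem.BT}
For $m\in\bG(K)$ and $a\in\bR^n$ we have $\ell(e^am)+\ell(e^{-a}m)\ge2\ell(m)+2\|a\|^2$.
\end{lem}
\begin{proof}
Write $m=\kappa_1e^c\kappa_2$ with $c$ decreasing. The Bruhat decomposition over the residue field gives $\kappa_1=\iota w\beta$ in $\bG(K^\circ)$, where $w$ is a permutation matrix, $\beta$ is upper triangular, and $\iota$ has upper triangular reduction. Since $e^{-c}\beta e^c\in\bG(K^\circ)$, we get $m=\iota e^b\kappa$ with $\kappa\in\bG(K^\circ)$ and $\|b\|^2=\ell(m)$.

All principal minors of $\iota$ are units. So the principal minor of $e^a\iota e^b$ with index set $I$ has absolute value $\exp\sum_{i\in I}(a_i+b_i)$. Hence the Cartan vector of $e^am$ majorizes $a+b$, and $\ell(e^am)\ge\|a+b\|^2$. Add the same inequality for $-a$.
\end{proof}

Let $p:(\bG\times X)^\an\to X^\an$ be the projection. It is smooth, hence open \cite[Corollary 3.7.4]{Be1}.

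\begin{lem}\label{lem.prox}
Let $\psi\ge0$ be convex and $Z\subset X^\an$ compact. There is a continuous family of maps $J_\tau:Z\to X^\an$ $(\tau\ge0)$ with $J_0=\gamma_1$ and $\pi J_\tau=\pi$, such that
\begin{equation}\label{eq.prox}
\psi(J_\tau x)\le\psi(gx)+\ell(g)/\tau
\end{equation}
for all $\tau>0$, all $x\in X(K)$ representing a point of $Z$, and all $g\in\bG(K)$.
\end{lem}
\begin{proof}
Consider the continuous function $\Psi_\tau(g,x)=\tau\psi(gx)+\ell(g)$ on $(\bG\times X)^\an$. It attains its minimum on each fibre of $p$, since it is at least $\ell$. For a minimizer $(g,x)$ put $J_\tau x=\gamma_1(gx)$.

Let $(g,x)$ and $(g',x)$ be two minimizers, represented over the same $K$. Multiplying $g$ and $g'$ on the left by elements of $\bG(K^\circ)$ changes neither $\Psi_\tau$ nor the proposed values of $J_\tau x$. By the Cartan decomposition of $g'g^{-1}$ we may thus assume $g=e^{-a}m$ and $g'=e^am$. Convexity and Lemma \ref{lem.BT} give
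\[
\Psi_\tau(m,x)\le\Psi_\tau(g,x)-\|a\|^2 .
\]
So $a=0$, and $J_\tau$ is well defined. It clearly has the stated properties, except perhaps continuity.

Fix $\tau_0$, and let $D\subset[0,\tau_0]\times p^{-1}(Z)$ be the set of $(\tau,z)$ such that $z$ minimizes $\Psi_\tau$ on its fibre. Comparison with $g=1$ shows $\ell\le\tau_0\max_Z\psi$ on $D$, so $D$ is relatively compact. It is also closed. Indeed, suppose $\Psi_\tau(z')<c<\Psi_\tau(z)$ with $p(z)=p(z')$. These inequalities persist for nearby $\tau$ on open neighbourhoods $O'$ of $z'$ and $O$ of $z$. For such $\tau$ the open neighbourhood $O\cap p^{-1}p(O')$ of $z$ contains no minimizer.

Thus $D\to[0,\tau_0]\times Z$ is a continuous surjection of compact spaces, hence a quotient map. Its composite with $J$ is continuous, so $J$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.GL}]
Fix $y\in Y^\beth$. For $\epsilon\ge0$ put
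\[
Z_\epsilon=\{x\in X^\an\mid\pi(x)=y,\ |V_0|(x)\le1+\epsilon\}.
\]
These sets are compact. The fibre in question is $Z=Z_0$, which is nonempty by Lemma \ref{lem.KN}(1).

Consider the nonempty subsets of $Z$ cut out by the vanishing of a family of nonnegative convex functions. By compactness and Zorn's lemma there is a minimal one, $N$. Every convex function $\psi$ is constant on $N$, since otherwise $\max(\psi-\min_N\psi,0)$ would cut out a smaller one. By \eqref{eq.gamma} the map $\gamma_1$ is constant on $N$. As $\gamma_t$ preserves $Z$, the inclusion $N\to Z$ is null-homotopic.

Let $\alpha$ be a class on $Z$. By Lemma \ref{lem.top}(2) it extends to $Z_\epsilon$ for some $\epsilon>0$. It is trivial on $N$. Now $N$ is the filtered intersection of the compact sets
\[
N(\psi,\delta)=\{x\in Z_\epsilon\mid\psi(x)\le\delta\},
\]
where $\delta>0$ and $\psi\ge0$ is convex and vanishes on $N$. Here we use that $\max(|V_0|-1,0)$ is such a function. So $\alpha$ is trivial on some $N(\psi,\delta)$. Rescale $\psi$ and $\delta$ so that $\psi\le\epsilon$ on $Z$. Then replace $\psi$ by $\max(\psi,|V_0|-1)$. This does not change $\psi$ on $Z$ and only shrinks $N(\psi,\delta)$.

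Apply Lemma \ref{lem.prox} to $\psi$ and $Z$. Taking $g=1$ in \eqref{eq.prox} gives
\[
|V_0|(J_\tau x)-1\le\psi(J_\tau x)\le\epsilon,
\]
so $J_\tau(Z)\subset Z_\epsilon$ for all $\tau$. By Lemma \ref{lem.KN}(2), applied with $x'\in N$, the open sets
\[
p\big(\{(g,x)\mid\psi(gx)<\delta/2,\ \ell(g)<r\}\big)\qquad(r>0)
\]
cover $Z$. One of them therefore contains $Z$, and \eqref{eq.prox} gives $J_\tau(Z)\subset N(\psi,\delta)$ for $\tau\ge2r/\delta$. Following first $\gamma$ and then $J$, we deform the inclusion $Z\to Z_\epsilon$ to a map into $N(\psi,\delta)$. Hence $\alpha$ is trivial on $Z$.
\end{proof}

\section{Quotients by non-reductive groups}\label{sec.nonred}

\begin{proof}[Proof of Theorem \ref{thm.converse}]
We begin with $G=\Ga$. Let $m\ge2$ be invertible in $k$. On the smooth Danielewski surface $D=\{xy=z^m-1\}\subset\bA^3$ there are commuting actions of $\Ga$ and $\mu_m$:
\[
t\cdot(x,y,z)=\Big(x,\ y+\frac{(z+tx)^m-z^m}{x},\ z+tx\Big),\qquad
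\zeta\cdot(x,y,z)=(\zeta x,\zeta^{-1}y,\zeta z).
\]
The second action is free, so $D/\mu_m$ is smooth. Consider $u=x^m:D/\mu_m\to\bA^1$. Over $u\ne0$ it is the trivial $\Ga$-torsor, with coordinate $z/x$. The locus $x=0$ in $D$ consists geometrically of $m$ lines. Each is a $\Ga$-orbit, and $\mu_m$ permutes them simply transitively. Glue $D/\mu_m$ to the trivial torsor over $\bP^1-\{0\}$. This gives a smooth surface $B$ with an affine faithfully flat map to $\bP^1$ whose geometric fibres are single orbits.

Let $\pi:X=B\times\bP^1\to Y=\bP^1\times\bP^1$ be the induced map, and let $v$ be the coordinate on the second factor. Then $\cO_Y=(\pi_*\cO_X)^{\Ga}$, because this holds generically and $\pi$ is faithfully flat. Let $S\cong\bP^1$ be the graph $u=v^m$, and take $\tY=Y$. Then $\Gamma(E_S)$ is a point.

The divisor $T$ is irreducible, and smooth outside the line $L=\pi^{-1}(0,0)_\red$. On the \'etale chart $D\times\bA^1$ the map $(x,v)$ to $\bA^2$ is smooth, $T$ is given by $x^m=v^m$, and $L$ by $x=v=0$. Let $\tX$ be the blowup of $L$. Then $E_T$ consists of two smooth $\Ga$-stable components, namely the strict transform of $T$ and the exceptional divisor $L\times\bP^1$. They meet transversally in $L\times\mu_m$, which is disconnected. So $\Gamma(E_T)$ has two vertices and at least two edges.

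Now let $G$ be any affine group which is not reductive. As $k$ is perfect, the unipotent radical $R$ of $G^0$ is defined over $k$ and has a normal subgroup $\Ga$. The scheme $G/\Ga$ is a torsor under $R/\Ga$ over $G/R$, so it is affine. Replace $X$ and $\tX$ by $G\times^{\Ga}X$ and $G\times^{\Ga}\tX$. The new map to $Y$ is again affine and faithfully flat, with single orbits as geometric fibres and with the same invariants. Finally $\Gamma(G\times^{\Ga}E_T)/G=\Gamma(E_T)$.
\end{proof}

\section{McKay principle for simple homotopy type}\label{sec.main}

We return to the notation of the introduction. In each of the two cases we replace $X$ by a variety $X_1$ over $Y$ which accounts for the components of $G$.

In case $(P)$, choose a finite subgroup scheme $\Phi\subset G$ with $G=\Phi G^0$. It exists by \cite[Theorem 1.1]{Br}, and we may take it \'etale since $k$ is perfect. Put $X_1=X/\Phi$. This is a variety proper over $Y$.

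In case $(A)$, choose an embedding $G\subset\bG=\GL_n$ and put $X_1=\bG\times^GX$. This is a quasi-projective scheme. Indeed, $X$ has a $G^0$-linearized ample line bundle \cite{Su}, so $\bG\times^{G^0}X$ is quasi-projective \cite[Proposition 7.1]{MFK}, and $X_1$ is its quotient by the finite group $G/G^0$. Moreover $X_1$ is smooth and connected. As $\bG/G$ is affine, $X_1\to Y$ is affine, and it is a good quotient by $\bG$.

In both cases let $T_1\subset X_1$ be the preimage of $S$.

\begin{theo}\label{thm.models}
Assume $(P)$ or $(A)$. For all models $\cM$ of $(X_1,T_1)$ and $\cN$ of $(Y,S)$, restriction of valuations induces a simple homotopy equivalence $\Gamma(\cM)\to\Gamma(\cN)$.
\end{theo}
\begin{proof}
We verify the hypothesis of Proposition \ref{prop.crit} for $X_1\to Y$. In case $(A)$ it follows from Propositions \ref{prop.GL} and \ref{prop.fibres}.

In case $(P)$, let $\Omega$ be an algebraic closure of $k(Y)$. Let $Q\subset G_\Omega$ be the reduced stabilizer of a point of the dense orbit in $X\times_Y\Spec\Omega$. The map
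\[
\Phi\backslash G_\Omega/Q\longrightarrow(X_1\times_Y\Spec\Omega)_\red
\]
is dominant and injective on $\Omega$-points, hence purely inseparable. By Proposition \ref{prop.coset} and Lemma \ref{lem.negl}, the extension $k(Y)\subset k(X_1)$ is acyclic. Since $X_1$ is proper over $Y$, we have $X_1^\bir=\Val(k(X_1)/Y)$, and the hypothesis holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $\cN=(\tY,E_S,1)$. It remains to construct from $\tX$ a model $\cM$ of $(X_1,T_1)$ with $\Gamma(\cM)=\Gamma(E_T)/G$.

In case $(P)$ let $k'/k$ be a finite Galois extension splitting $\Phi$. The finite group $H_0=\Phi(k')\rtimes\Gal(k'/k)$ acts on $\tX_{k'}$ with quotient $\tX/\Phi$, and $(E_T)_{k'}$ is $H_0$-strict. Let $\cM$ be given by a connected component of $\tX_{k'}$, the induced divisor and the stabilizer of the component. As $G^0$ preserves every stratum, we have $\Gamma(\cM)=\Gamma((E_T)_{k'})/H_0=\Gamma(E_T)/G$.

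In case $(A)$ let $\cM=(\bG\times^G\tX,\ \bG\times^GE_T,\ 1)$. By $G$-strictness the divisor has simple normal crossings. As $\bG$ is connected, its strata correspond to the simplices of $\Gamma(E_T)/G$.

In either case $\tX$ and the variety of $\cM$ are related by smooth morphisms compatible with the divisors, from $\tX_{k'}$ or from $\bG\times\tX$. Such morphisms send a monomial valuation to the monomial valuation with the same weights. So the map of Theorem \ref{thm.models} is the map $\phi$ of the introduction.
\end{proof}

\begin{rem}\mbox{}
\begin{itemize}
\item[(1)] The map of \cite{KS} is constructed from a common resolution, using simplicial maps in place of the maps $a_*$ and $b_*$ in the proof of Proposition \ref{prop.crit}. Both kinds of maps send the simplex of a stratum into the simplex of the smallest stratum containing its image. So they are linearly homotopic, and the two maps $\phi$ agree up to homotopy.
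\item[(2)] Quotients by non-reduced group schemes $G$ are covered by using $G_\red$. This is clear for $(P)$. For $(A)$, a $p$-power of every $G_\red$-invariant is $G$-invariant, where $p$ is the characteristic. So the two quotients have the same space $Y^\beth$, and Proposition \ref{prop.fibres} still applies.
\end{itemize}
\end{rem}

Theorem \ref{thm.contr} rests on the following statement.

\begin{prop}\label{prop.res}
Assume $(A)$, and let $(Y',E,H)$ be a model of $Y$. Then all fibres of $c:(Y')^\beth/H\to Y^\beth$ are acyclic.
\end{prop}
\begin{proof}
Replacing $X$ by $X_1$, we may assume that $X$ is a smooth variety and that $\pi:X^\beth\to Y^\beth$ has acyclic fibres. The map $c$ is surjective and is a homeomorphism over $Y^\bir$. Let $s$ be its inverse there. Let $h$ and $h'$ be the homotopies of $X^\beth$ and $(Y')^\beth/H$ attached to the empty divisors.

Let $\alpha$ be a class on $c^{-1}(y)$. Extend it to $c^{-1}(B)$ for a compact neighbourhood $B$ of $y$. Choose a smaller compact neighbourhood $B_1$ and $t_0>0$ such that $\pi h_t(\pi^{-1}(B_1))\subset B$ for $t\le t_0$. By Proposition \ref{prop.flow}(2) we can form the class
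\[
\beta=(s\pi h_{t_0})^*\alpha\quad\text{on }\pi^{-1}(B_1).
\]
Since $\pi^{-1}(y)$ is acyclic, we may shrink $B_1$ so that $\beta$ is trivial.

For small positive time, $h'$ deforms $c^{-1}(y)$ inside $c^{-1}(B_1)$ into $s(Z)$, for a compact set $Z\subset B_1\cap Y^\bir$. On $\pi^{-1}(Z)$ the homotopy $s\pi h_t$ is defined for all $0\le t\le t_0$. Hence $\pi^*(s^*\alpha|_Z)$ is the restriction of $\beta$, and so it is trivial. By Lemma \ref{lem.top}(3), $\alpha$ is trivial on $s(Z)$. Therefore it is trivial on $c^{-1}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.contr}]
By Proposition \ref{prop.res} the map $E_S^\beth\to S^\beth$ has acyclic fibres. By Proposition \ref{prop.flow}(1) the space $E_S^\beth$ deformation retracts onto $\overline C(E_S)-C(E_S)\cong\Gamma(E_S)$.

If $S$ is smooth and connected, then $S^\beth$ is contractible by Proposition \ref{prop.flow}. If $S$ is quasi-projective, then $S^\beth$ is a semi-algebraic subset of $S^\an$, so it has the homotopy type of a finite complex \cite[Theorem 14.2.1]{HL}. In both cases Lemma \ref{lem.top}(3) shows that $E_S^\beth\to S^\beth$ is a homotopy equivalence.
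\end{proof}

\end{document}
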